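\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb, amsthm, amsmath, enumitem, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\sigma}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\per}[1]{\textrm{\upshape Per}\left(#1\right)}

\begin{document}

\title{Almost Total Minimality and Hyperspace Periods by Doubling Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez, Good and Puljiz constructed an almost totally minimal homeomorphism of the Cantor set, and from it a map whose periods on the hyperspace are exactly the divisors of two given integers. We derive both theorems from one short argument about the words $w_{n+1}=w_nw_ny_n$. In particular, the substitution $1\mapsto110$, $0\mapsto0$ generates an almost totally minimal system. Repeating the construction realises every finite non-empty set closed under divisors as a set of periods, as those authors conjectured.
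\end{abstract}

\maketitle

\section{Introduction}

Every continuous self-map $f$ of a compact metric space $X$ also acts on the hyperspace $2^X$ of non-empty closed subsets of $X$, by sending $S$ to $f(S)$. This induced map, written $2^f$, has been compared with $f$ since the work of Bauer and Sigmund \cite{BS}. Its periodic points were investigated by Fern\'andez, Good and Puljiz \cite{FGP}, who found that $2^f$ can have periods $2$ and $3$ without having period $6$. More generally, for any $p,q\in\N$ they obtain a continuous surjection of the Cantor set whose induced map has as its periods precisely the numbers dividing $p$ or $q$ \cite[Theorem~7.4]{FGP}. This rests on the existence of an \emph{almost totally minimal} homeomorphism of the Cantor set \cite[Theorem~6.1]{FGP}: one point is fixed, and the full orbit of any other point is dense under every iterate.

Their proof has three stages. The homeomorphism is obtained as an inverse limit of graph covers in the sense of \cite{GM}, with factorial winding numbers and cycle lengths subject to coprimality conditions. Next, the fixed point is opened up into a $p$-cycle by an extension recording the time since the last visit to a clopen set, and the density of orbits is re-established for this extension. Finally, $q$ copies are glued along the cycle.

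Here the first two stages are replaced by a single recursion: \emph{write the current word twice and append one letter}. The lengths satisfy $h_{n+1}=2h_n+1$, and this identity alone gives density under all iterates. There are no lengths to choose. Moreover, the appended letters are arbitrary, so a $p$-cycle costs no more than a fixed point. The last stage is the gluing of \cite{FGP}, written in symbols. We recover the two results as Theorems \ref{tm:atm} and \ref{tm:pq}, and in both the map is the shift on a subshift.

Several of the ingredients are familiar. Almost minimal Cantor systems were constructed by Danilenko \cite{Dan}, and from non-primitive substitutions by Yuasa \cite{Yua}. The substitution $1\mapsto110$, $0\mapsto0$ appears in \cite{ABS} and belongs to the family studied by Eichinger and Gohlke \cite{EG}. That every point other than the fixed one contains all the generating words is a standard property of rank-one subshifts \cite{GH,GZ}, and playing off return times against a single extra spacer goes back to Chacon \cite{Cha}. The closest work we know of is by Artigue \cite{Art}, who studies expansivity constants using words $v_{n+1}=v_n0^{g_n}v_n$ in which the two copies are $(n+3)!+1$ places apart. Almost total minimality of his example, though not stated there, follows from his description of canonical blocks and a computation with subset sums \cite[Lemma~2.2, Remarks~2.6 and~2.9]{Art}. Lemma \ref{lm:residues} below dispenses with both the factorials and the subset sums, and Proposition \ref{prop:main} also supplies the periodic orbit needed for the hyperspace theorem.

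\medskip

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:atm} contains the construction and the proof of almost total minimality. In Section \ref{sec:periods} we deduce the theorem on $p$ and $q$, and then its extension to finitely many integers, conjectured in \cite[Section~9]{FGP}. Section \ref{sec:concluding} closes with an example and a question. The proofs use none of the results quoted above.

\section{Preliminaries}\label{sec:prelim}

By a period we always mean a least period, and $\per{f}$ is the set of periods of the periodic points of $f$. We write $\D(n)$ for the set of positive divisors of $n$, and $\Z_m$ for $\Z/m\Z$. The \emph{full orbit} of $x$ under a homeomorphism $T$ is $\{T^kx\mid k\in\Z\}$. A \emph{Cantor set} is a non-empty, compact, metrizable, totally disconnected space without isolated points.

Let $\A$ be a finite alphabet. We give $\A^\Z$ the product topology and the shift homeomorphism $(\s x)_k=x_{k+1}$. A word $u$ of length $\ell$ \emph{occurs} in a sequence $x$ \emph{at position} $k$ if $x_k\cdots x_{k+\ell-1}=u$. The \emph{cylinders}
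\[
[u]_j=\{x\in\A^\Z\mid u\text{ occurs in }x\text{ at position }j\}
\]
form a base of the topology. The full $\s^m$-orbit of $x$ meets $[u]_j$ exactly when $u$ occurs in $x$ at a position congruent to $j$ modulo $m$.

For a one-sided sequence $y=y_0y_1y_2\cdots$ over $\A$ we set
\[
\Sigma(y)=\{x\in\A^\Z\mid\text{every word occurring in }x\text{ occurs in }y\}.
\]
This is a closed set which $\s$ maps onto itself.

\section{An almost totally minimal subshift}\label{sec:atm}

Our first aim is the following result.

\begin{theorem}[{\cite[Theorem~6.1]{FGP}}]\label{tm:atm}
There is a homeomorphism $T$ of a Cantor set which has exactly one fixed point, and for which the full $T^m$-orbit of every other point is dense, for all $m\in\N$.
\end{theorem}

\subsection{Doubling words}
Take any sequence $y=y_0y_1\cdots$ over $\A$ and a new letter $*$, called the star. Define
\[
w_0=*,\qquad w_{n+1}=w_nw_ny_n .
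\]
Thus $w_1={*}{*}y_0$ and $w_2={*}{*}y_0{*}{*}y_0y_1$, and the length $h_n$ of $w_n$ satisfies $h_{n+1}=2h_n+1$. Each $w_n$ is a prefix of the next, so together they define a one-sided sequence $\hat y$. Put
\[
Y=\Sigma(y),\qquad X=\Sigma(\hat y).
\]
Two facts are immediate by induction.
\begin{enumerate}[label=(\alph*)]
\item\label{it:a} The word $w_n$ is a concatenation of blocks, each a star followed by a (possibly empty) prefix of $y$, and the last block is ${*}y_0\cdots y_{n-1}$.
\item\label{it:b} For $N\ge n$, every star in $w_N$ lies inside an occurrence of $w_n$.
\end{enumerate}

\begin{lemma}\label{lm:residues}
Let $x$ be a one- or two-sided sequence in which every $w_n$ occurs, and let $m\in\N$. Then every word of $\hat y$ occurs in $x$ at positions in all residue classes modulo $m$.
\end{lemma}

\begin{proof}
Let $R_n\subseteq\Z_m$ be the non-empty set of residues of the positions at which $w_n$ occurs in $x$. An occurrence of $w_{n+1}$ at $k$ gives occurrences of $w_n$ at $k$ and at $k+h_n$, so
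\[
R_{n+1}\subseteq R_n\qquad\text{and}\qquad R_{n+1}+h_n\subseteq R_n .
\]
By the first inclusion, $R_n$ equals one and the same set $R$ for all large $n$. By the second, and since $R$ is finite, $R+h_n=R$ for these $n$. Hence
\[
R=R+h_{n+1}=R+2h_n+1=R+1,
\]
and so $R=\Z_m$. Thus $R_n=\Z_m$ for all $n$, and every word of $\hat y$ lies in some $w_n$.
\end{proof}

\begin{proposition}\label{prop:main}
The space $X$ is a Cantor set, and $Y$ is the set of its star-free points. The set $X\setminus Y$ is non-empty, and each of its points has a dense full $\s^m$-orbit in $X$, for all $m\in\N$.
\end{proposition}

\begin{proof}
By \ref{it:a}, the star-free words of $\hat y$ are exactly the words of $y$, so the star-free points of $X$ are exactly the points of $Y$. The middle letter of $w_{n+1}$ is a star. Centring these words at position $0$ and passing to a convergent subsequence, we obtain a point of $X\setminus Y$.

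Now let $x\in X$ have a star at position $k$. Given $n$, the word $x_{k-h_n}\cdots x_{k+h_n}$ occurs in some $w_N$ with $N\ge n$, so by \ref{it:b} it contains $w_n$. Lemma \ref{lm:residues} therefore applies to $x$, and shows that the full $\s^m$-orbit of $x$ meets every cylinder that meets $X$.

Finally, $x$ is not periodic, since it contains a star and, by \ref{it:a}, arbitrarily long star-free words. By the lemma with $m=2$, every cylinder that meets $X$ contains $\s^ix$ for an even $i$ and for an odd $i$. These two points are distinct, so $X$ has no isolated points.
\end{proof}

\subsection*{Proof of Theorem \ref{tm:atm}}
Take $y=000\cdots$ and $T=\s|_X$. Then $Y$ is a single fixed point, and Proposition \ref{prop:main} gives all the assertions; no other point is fixed, as its orbit is dense in a Cantor set.\qed

\medskip

If the star is written as $1$, the words in this proof are the images of $1$ under the iterates of the substitution $1\mapsto110$, $0\mapsto0$.

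\section{Prescribing the periods of the induced map}\label{sec:periods}

We keep $y$, $Y$ and $X$ as above, with $y$ arbitrary, and fix $q\in\N$. To glue $q$ copies of $X$ along $Y$ we colour the stars. Take new letters $*_i$, $i\in\Z_q$, and let $c_i(x)$ be the sequence obtained from $x\in X$ by replacing the star at each position $k$, if there is one, with $*_{k+i}$. Each $c_i$ is a continuous injection which is the identity on $Y$, and
\[
\s\circ c_i=c_{i+1}\circ\s .
\]
So the sets $X_i=c_i(X)$ are Cantor sets, any two of them intersect exactly in $Y$, and $\s(X_i)=X_{i+1}$. Their union $Z$ is compact, totally disconnected and without isolated points, and $g=\s|_Z$ is a homeomorphism of this Cantor set.

\begin{proposition}\label{prop:periods}
$\per{2^g}=\per{2^{\s|_Y}}\cup\D(q)$.
\end{proposition}

\begin{proof}
The periodic sets contained in $Y$ contribute $\per{2^{\s|_Y}}$. Let $S\in 2^Z$ be a set of period $m$ not contained in $Y$. Whenever $S$ contains a point $c_i(x)$ with $x\notin Y$, it contains
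\[
\s^{kmq}(c_i(x))=c_i(\s^{kmq}x)\qquad\text{for all }k\in\Z,
\]
and hence all of $X_i$, by Proposition \ref{prop:main}. As $Y\subseteq X_i$, it follows that $S$ is a union of some of the $X_i$. Therefore $g^q(S)=S$ and $m$ divides $q$. Conversely, for $d\in\D(q)$ the set $X_0\cup X_d\cup\dots\cup X_{q-d}$ has period $d$.
\end{proof}

\begin{theorem}[{\cite[Theorem~7.4]{FGP}}]\label{tm:pq}
For all $p,q\in\N$ there is a homeomorphism $g$ of a Cantor set such that $\per{2^g}=\D(p)\cup\D(q)$.
\end{theorem}

\begin{proof}
Let $y$ repeat a word of $p$ distinct letters for ever. Then $Y$ is a single $p$-cycle, and the periods of its non-empty subsets are the divisors of $p$. Now apply Proposition \ref{prop:periods}.
\end{proof}

\subsection{More than two integers}
In \cite[Section~9]{FGP} it is proposed to add further periods by iterating the gluing, provided that a suitable embedding result can be found. Proposition \ref{prop:main} is such a result, and it is general enough for the purpose.

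\begin{theorem}\label{tm:finite}
For every finite non-empty $P\subset\N$ there is a homeomorphism $g$ of a Cantor set such that $\per{2^g}=\bigcup_{p\in P}\D(p)$.
\end{theorem}

\begin{proof}
It suffices to show that $Z=\Sigma(z)$ for some one-sided sequence $z$. Indeed, we may then start from a constant sequence and apply Proposition \ref{prop:periods} once for each $q\in P$, each time using the previous $z$ as the new $y$.

Let $z$ be obtained from $\hat y$ by replacing each star, at position $k$ say, with $*_k$. By Lemma \ref{lm:residues}, every word of $\hat y$ occurs in $\hat y$ in all residue classes modulo $q$. Hence every word of every $c_i(x)$ occurs in $z$, that is, $Z\subseteq\Sigma(z)$. Conversely, let $t\in\Sigma(z)$. Erasing the colours turns $t$ into a point $x\in X$. Any two coloured stars of $t$ lie in a common word of $z$, so the difference between colour and position is the same element $i\in\Z_q$ for all of them. Thus $t=c_i(x)\in Z$, where $i$ is arbitrary if $t$ has no stars.
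\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Sets of the form $\per{2^f}$ are always closed under prime power divisors \cite[Theorem~5.1]{FGP}, and it is asked there whether they are closed under all divisors. If so, Theorem \ref{tm:finite} would describe all the finite ones. Theorem \ref{tm:pq} itself leads to a counterexample.

\begin{example}
Let $g\colon Z\to Z$ satisfy $\per{2^g}=\{1,3,5\}$, and define $f(z,j)=(g(z),j+1)$ on $Z\times\Z_2$. Write a closed set as $S=(A\times\{0\})\cup(B\times\{1\})$. For even $k$, we have $f^k(S)=S$ exactly when $g^k$ fixes both $A$ and $B$. For odd $k$, this happens exactly when $g^k$ interchanges them. Taking $A$ of period $3$ and $B$ of period $5$ gives a set of period $30$. On the other hand, suppose that $f^{15}(S)=S$. Then $A$ is periodic under $2^g$, with some period $d\in\{1,3,5\}$, so $B=g^{15}(A)=A$ and $f^d(S)=S$. Thus $30\in\per{2^f}$ but $15\notin\per{2^f}$.
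\end{example}

\begin{question}
Which finite subsets of $\N$ are of the form $\per{2^f}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ABS} J.-P. Allouche, J. B\'etr\'ema and J. O. Shallit, \emph{Sur des points fixes de morphismes d'un mono\"ide libre}, RAIRO Inform. Th\'eor. Appl. \textbf{23} (1989), 235--249.

\bibitem{Art} A. Artigue, \emph{Expansivity constants of powers of almost minimal subshifts}, preprint (2026), arXiv:2612.29829.

\bibitem{BS} W. Bauer and K. Sigmund, \emph{Topological dynamics of transformations induced on the space of probability measures}, Monatsh. Math. \textbf{79} (1975), 81--92.

\bibitem{Cha} R. V. Chacon, \emph{Weakly mixing transformations which are not strongly mixing}, Proc. Amer. Math. Soc. \textbf{22} (1969), 559--562.

\bibitem{Dan} A. I. Danilenko, \emph{Strong orbit equivalence of locally compact Cantor minimal systems}, Internat. J. Math. \textbf{12} (2001), 113--123.

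\bibitem{EG} B. Eichinger and P. Gohlke, \emph{Spectral properties of Schr\"odinger operators associated with almost minimal substitution systems}, Ann. Henri Poincar\'e \textbf{22} (2021), 1377--1427.

\bibitem{FGP} L. Fern\'andez, C. Good and M. Puljiz, \emph{Almost minimal systems and periodicity in hyperspaces}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 2158--2179. Our references are to the preprint version, arXiv:1602.03127.

\bibitem{GM} J.-M. Gambaudo and M. Martens, \emph{Algebraic topology for minimal Cantor sets}, Ann. Henri Poincar\'e \textbf{7} (2006), 423--446.

\bibitem{GH} S. Gao and A. Hill, \emph{Topological isomorphism for rank-1 systems}, J. Anal. Math. \textbf{128} (2016), 1--49.

\bibitem{GZ} S. Gao and C. Ziegler, \emph{Topological mixing properties of rank-one subshifts}, arXiv:1806.11005.

\bibitem{Yua} H. Yuasa, \emph{Invariant measures for the subshifts arising from non-primitive substitutions}, J. Anal. Math. \textbf{102} (2007), 143--180.

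\end{thebibliography}

\end{document}
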